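\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lemm}[subsection]{Lemma}
\newtheorem{defn}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{nota}[subsection]{Notations}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\UU}{\mathbb U}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\sS}{\mathfrak S}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fn}{\mathfrak n}
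\newcommand{\fp}{\mathfrak p}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\LG}{LG}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Net}{Net}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Rationality of moduli of Pfaffian plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 14E08, 14H60; Secondary 14L30, 14M12}
\keywords{Pfaffians, Vector bundles, Moduli spaces}

\begin{abstract}
We prove rationality of the moduli space of plane curves of odd degree
$d\ge 5$ with a rank two bundle of canonical determinant. For quintics,
the quotient of this space by $\PGL_3$ is rational as well.
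\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

\noindent
Many moduli spaces over $\C$ are birational to the quotient of a vector
space by a linear group. Such a presentation gives unirationality at
once. Rationality is a separate problem, and its solution usually depends
on the geometry of the objects being parametrized. It has been
established, for example, for the moduli of:
\begin{itemize}
\item binary forms \cite{BK};
\item plane quintics \cite{SB} and plane curves of large degree \cite{BB};
\item nets of quadrics in $\PP^4$, that is, curves of genus $5$ \cite{Ka};
\item bundles with fixed determinant and coprime rank and degree on a
curve \cite{KS}.
\end{itemize}

The first case not covered by \cite{KS} is the space $\SU_C(2,K_C)$ of
stable rank two bundles with canonical determinant. No birational map from
it to a projective space is known for any curve $C$ of genus at least $3$.
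We study the family of these spaces over plane curves. For $d\ge4$ put
$$
\cP_d:=\{(C,E)\mid C\subset\PP^2 \text{ smooth of degree } d,\
E\in\SU_C(2,K_C)\}
$$
and
$$
\cM_d:=\cP_d/\PGL_3 .
$$
A general point of $\cP_d$ is a way of writing the equation of $C$ as the
Pfaffian of a $2d\times 2d$ matrix of linear forms \cite{Be}, \cite{BuK}.
Beauville deduced that $\cP_d$ is unirational \cite[Corollary 5.2]{Be}.

The function field of $\cP_d$ is the field of $\PSp_{2d}$-invariants of
two self-adjoint matrices. For odd $d$, Saltman \cite{Sa} proved
rationality of the larger field of invariants of two arbitrary matrices.
This implies that $\cP_d\times\A^{2d(2d+1)}$ is rational, which is the
best earlier result that we know. With determinants in place of Pfaffians
one obtains the center of the generic division algebra of degree $d$, whose
rationality for $d=5$ is a recent theorem of Belmans \cite{Bel}.

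\medskip
\noindent
{\bf Theorem.} {\em The space $\cP_d$ is rational for every odd $d\ge5$.
The space $\cM_5$ is rational.}

\medskip
\noindent
{\bf Corollary.} {\em The moduli space $\Gr(3,\Lambda^2\C^{10})/\PGL_{10}$
of nets of skew forms in ten variables, or of linear sections of
$\Gr(2,10)$ of codimension three, is rational.}

\begin{rem}
We do not settle the problem for even $d$, nor for $\cM_d$ with $d\neq5$.
The theorem makes no assertion about the individual fibers $\SU_C(2,K_C)$.
\end{rem}

Most of the paper concerns $\cM_5$, where the difficulty is to remove the
group $\PGL_3$. On a plane quintic $\cO(1)$ is an odd theta characteristic.
It follows that a general $E$ carries a unique traceless homomorphism
$$
\varphi\colon E\to E(1),
$$
up to a scalar. These spinor-valued Higgs fields were studied by Oxbury
and Hitchin (see \cite{Hi}, where the generic uniqueness is observed).
We use $\varphi$ to bring a general net of skew forms on $\C^{10}$ to the
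form
$$
A_T(x)=Tx+xT .
$$
Here $x$ is an imaginary quaternion and $T$ is a skew-hermitian quaternionic
$5\times5$ matrix. This reduces $\GL_3\times\GL_{10}$ to $\SL_2\times\GL_5$,
at the price of a nonlinear involution $T\mapsto T^{-1}$. The involution
becomes linear on the Lagrangian Grassmannian containing the graph of $T$.
The real parts of $T$ and $T^{-1}$ are skew matrices of odd size, and their
kernels allow us to split off six free variables. Six variables suffice to
make the remaining quotient rational.

The proof for $\cP_d$, $d\ge7$, has the same pattern. We split off
$d(d+1)/2$ variables and show that $3d+3$ suffice.

Section~\ref{sect:pf} recalls the dictionary between bundles and Pfaffians.
Section~\ref{sect:higgs} treats Higgs fields on quintics, and
Section~\ref{sect:normal} derives the normal form. Tools for handling
quotients are collected in Section~\ref{sect:gen} and applied to the
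Lagrangian Grassmannian in Section~\ref{sect:lag}. The theorem is proved in
Section~\ref{sect:rat}.

\section{Pfaffian curves}
\label{sect:pf}

\noindent
We work over $\C$. The symbol $\sim$ denotes birational equivalence, and
$X/H$ is a model of the field $\C(X)^H$. By Rosenlicht's theorem, general
points of $X/H$ correspond to general orbits.

Let $\Net_{2d}$ be the space of skew $2d\times2d$ matrices of linear forms
on $\PP^2$. The group $\GL_{2d}$ acts on it by congruence and $\GL_3$ by
change of variables. Two nets are {\em equivalent} if they lie in one orbit
of $\GL_3\times\GL_{2d}$.

\begin{thm}[{\cite[Theorem B, (2.3), Proposition 5.1]{Be}}]
\label{thm:be}
Let $A\in\Net_{2d}$ define a smooth curve $C=\{\Pf A=0\}$. Then the sheaf
$E$ given by
$$
0\to\cO(-1)^{2d}\xrightarrow{\ A\ }\cO^{2d}\xrightarrow{\ p\ }E(1)\to0
$$
is a rank two bundle on $C$ with $\det E\simeq K_C$ and $H^0(E)=0$. Every
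such bundle arises in this way. If $E$ is stable, it determines $A$ up to
congruence.
\end{thm}

Rank two bundles with fixed determinant form an irreducible family, and
$H^0(E)=0$ for a general $E\in\SU_C(2,K_C)$. Therefore
\begin{equation}
\label{eqn:nets}
\cP_d\sim\Net_{2d}/\GL_{2d},\qquad
\cM_d\sim\Net_{2d}/(\GL_3\times\GL_{2d}).
\end{equation}
We have $\dim\cP_d=2d^2-3d$ and $\dim\cM_5=27$.

\begin{nota}
Let $W=\C^2$, with symplectic form $\eps$. Write $\HH=\End(W)$ for the
algebra of complex quaternions, and $a\mapsto\bar a$ for the adjoint with
respect to $\eps$. The subspace $\HH_0$ of traceless elements has a basis
$e_1,e_2,e_3$ with $e_a^2=-1$ and $e_1e_2=-e_2e_1=e_3$. For $x=\sum x_ae_a$
we have
$$
\bar x=-x,\qquad x^2=-q(x),\qquad q(x)=x_1^2+x_2^2+x_3^2 .
$$
We identify $\PP^2$ with $\PP(\HH_0)$.

Put $V=W\otimes\C^d=W^d$, with the sum of the forms $\eps$. Then
$\End(V)=\Mat_d(\HH)$, and the adjoint $g\mapsto g^*$ is the conjugate
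transpose. A quaternion acts on $V$ as a diagonal matrix. Skew forms on $V$
are the forms $\eps(v,Av')$ with $A^*=A$. From now on we regard a net as a
linear map $x\mapsto A(x)$ from $\HH_0$ to hermitian matrices. Congruence
takes the form $A\mapsto g^*Ag$.
\end{nota}

\section{Higgs fields}
\label{sect:higgs}

\noindent
In this section $C$ is a smooth plane quintic. It has genus $6$,
$K_C=\cO_C(2)$, and $\dim\SU_C(2,K_C)=15$.

A {\em Higgs field} on $E$ is a nonzero traceless homomorphism
$\varphi\colon E\to E(1)$. It satisfies $\varphi^2=-\det\varphi$, and
$\det\varphi\in H^0(\cO_C(2))$ is a ternary quadratic form. Suppose that
the conic $\det\varphi=0$ is smooth and transverse to $C$. Then
$$
\Sigma=\{w^2+\det\varphi=0\}\simeq\PP^1\times\PP^1
$$
is a double cover $\pi\colon\Sigma\to\PP^2$ with $\pi^*\cO(1)=\cO(1,1)$.
The curve $\pi^{-1}(C)$ is smooth of bidegree $(5,5)$. Letting $w$ act on
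$E$ by $\varphi$, we get $E=\pi_*\cL$ for a line bundle $\cL$ on this curve.

\begin{defn}
\label{defn:good}
A pair $(C,E)\in\cP_5$ is {\em good} if
\begin{enumerate}
\item $H^0(E)=0$;
\item $E$ has a Higgs field $\varphi$, unique up to a scalar;
\item the conic $\det\varphi=0$ is smooth and transverse to $C$;
\item $H^0(\cL(1,-1))=H^0(\cL(-1,1))=0$.
\end{enumerate}
\end{defn}

\begin{prop}
\label{prop:good}
A general pair $(C,E)\in\cP_5$ is good.
\end{prop}

\begin{proof}
The conditions are constructible, so we may fix $C$ and take $E$ general.
Condition (1) was noted above.

The trace form on $\End_0(E)(1)$ is nondegenerate with values in $K_C$. By
Mumford's theorem \cite{M1}, the parity of $h^0$ of such a bundle is
constant in connected families. For $E=\cO_C(1)^2$ we have $h^0=9$. Hence
every $E$ has a Higgs field (compare \cite[Proposition 1]{Hi}).

A stable $E$ has no line subbundle of degree $\ge5$. Those with a subbundle
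$N$ of degree $k=3$ or $4$ depend on at most
$$
6+h^1(N^2K_C^{-1})-1=20-2k\le14
$$
parameters. So the bundles with no line subbundle of degree $\ge3$ form a
dense open set $\cU$. Let $\cH$ be the variety of pairs $(E,\varphi)$ with
$E\in\cU$.

We claim that on $\cH$ the form $\det\varphi$ has rank at least $2$.
Otherwise $\det\varphi=-l^2$ for a linear form $l$, possibly zero, and
$\varphi-l$ has generic rank one. Let $N_1$ be its kernel and $N_2(1)$ the
saturation of its image. The nonzero map $E/N_1\to N_2(1)$ gives
$\deg N_1+\deg N_2\ge5$, contrary to $E\in\cU$.

Let $\delta$ be a quadratic form of rank at least $2$. It is not a square on
$C$, so the spectral curve $w^2+\delta=0$ is integral. This curve lies in the
total space of $\cO_C(1)$ and has arithmetic genus $16$. Pairs $(E,\varphi)$
with $\det\varphi=\delta$ correspond to torsion-free sheaves of rank one on
it \cite[Proposition 3.6]{BNR}. Those of Euler characteristic zero form an
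irreducible variety of dimension $16$ \cite{AIK}. The map
$\cL\mapsto\det\pi_*\cL$ from this variety to $\Pic^{10}(C)$ is equivariant
for $\Pic^0(C)$, which acts transitively on the target. So its fiber
$J_\delta$ over $K_C$ has dimension $10$.

It follows that all fibers of
$$
\det\colon\cH\to H^0(\cO_C(2))=\C^6
$$
have dimension $\le10$, and $\dim\cH\le16$. Since $\cH\to\cU$ is surjective,
its general fiber has dimension one. This proves (2).

A constructible subset of $\cH$ of dimension $\le15$ which is stable under
scaling of $\varphi$ does not dominate $\cU$. Applying this to the locus
where (3) fails, we obtain (3).

Finally, suppose that $(E,\varphi)$ satisfies (1) and (3), and put
$\delta=\det\varphi$. Then $J_\delta$ is a translate of the kernel of the norm
map of a ramified double cover, so it is irreducible \cite{M2}. The
condition $H^0(\cL)=0$ defines a nonempty open subset of $J_\delta$. The
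covering involution exchanges the rulings of $\Sigma$, so $\cO(1,-1)$ has
trivial norm and translation by it preserves $J_\delta$. Thus (4) fails on a
subset of $J_\delta$ of dimension $\le9$. The pairs satisfying (1) and (3) but
not (4) therefore form a set of dimension $\le15$, which proves (4).
\end{proof}

\section{Normal forms}
\label{sect:normal}

\noindent
Here $d=5$. Put
$$
\cS=\{T\in\Mat_5(\HH)\mid T^*=-T\}.
$$
Its elements are $T=\omega+\sum S_ae_a$, where $\omega=\re T$ is a complex
skew matrix and the $S_a$ are symmetric. So $\dim\cS=55$. To $T$ we attach
the net
\begin{equation}
\label{eqn:at}
A_T(x)=Tx+xT=2\omega x-2\sum x_aS_a .
\end{equation}
The map $T\mapsto A_T$ is injective.

\begin{lemm}
\label{lemm:comm}
A net $A$ has the form $A_T$ if and only if $A(x)$ commutes with $x$ for all
$x\in\HH_0$.
\end{lemm}

\begin{proof}
Necessity is clear from \eqref{eqn:at}. Conversely, the centralizer of
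$x\ne0$ in $\HH$ is $\C+\C x$. So the imaginary part of an entry $A_{ij}$ is
an endomorphism of $\HH_0$ for which every vector is an eigenvector. Hence
$A_{ij}(x)=c_{ij}x+l_{ij}(x)$, with constants $c_{ij}$ and linear forms
$l_{ij}$. As $A$ is hermitian, $c$ is skew and $l$ is symmetric.
\end{proof}

Let $\Sigma=\{w^2+q=0\}$. The matrix $w-x$ has rank one at every point of
$\Sigma$. Its cokernel is a line bundle generated by $W$, whose direct image
is $W\otimes\cO_{\PP^2}$ with $w$ acting by $x$. This line bundle defines a
ruling, which we call $\cO(1,0)$. If $w$ acts by $-x$ we obtain
$\pi_*\cO(0,1)$.

Let $A$ be a net defining a good pair $(C,E)$, and let $\varphi$ be a Higgs
field with $\det\varphi=q$. A {\em lift} of $\varphi$ is a matrix of linear
forms
$$
\Psi=gxg^{-1},\qquad g\in\GL(V),
$$
such that $p\Psi=\varphi p$, with $p$ as in Theorem~\ref{thm:be}.

\begin{lemm}
\label{lemm:lift}
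The Higgs field $\varphi$ has exactly one lift.
\end{lemm}

\begin{proof}
Since $H^0(\cL)=H^1(\cL)=0$, we have $h^0(\cL(0,1))=5$. Consider the
multiplication map
$$
\mu\colon W\otimes H^0(\cL(0,1))\to H^0(\cL(1,1))=V .
$$
By the sequence $0\to\cO(-1,0)\to W\otimes\cO\to\cO(1,0)\to0$, its kernel is
$H^0(\cL(-1,1))=0$. So $\mu$ is an isomorphism.

The matrix $gxg^{-1}$ is a lift if and only if $pg$ is the direct image of a
homomorphism $\cO(1,0)\otimes\C^5\to\cL(1,1)$. This means that
$g=\mu\circ(1\otimes k)$ for a linear map $k\colon\C^5\to H^0(\cL(0,1))$,
which must be bijective. Hence the unique lift is $\mu x\mu^{-1}$.
\end{proof}

\begin{lemm}
\label{lemm:exist}
A net $A$ defining a good pair is equivalent to some $A_T$.
\end{lemm}

\begin{proof}
After a change of variables $\det\varphi=q$, and after a congruence the lift
of $\varphi$ is $x$. Then
$$
xA=A\Phi
$$
for a matrix $\Phi$ of linear forms, and $\Phi^2=-q$. Thus $\Phi$ makes $V$ a
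module over the Clifford algebra of $-q$, which is $\HH\times\HH$. So $\Phi$
is conjugate to a sum of $r$ blocks $x$ and $5-r$ blocks $-x$. The kernel of
the surjection $\cO(1,0)^5\to\cL(1,1)$ is therefore
$$
\bigl(\cO(1,0)^r\oplus\cO(0,1)^{5-r}\bigr)(-1,-1).
$$
Its first Chern class is $(5,0)-(5,5)$, which forces $r=5$. Write
$\Phi=kxk^{-1}$ and put
$$
\Psi=-\Phi^*=(k^*)^{-1}xk^* .
$$
Taking adjoints in $xA=A\Phi$ gives $\Psi A=Ax$. So $\Psi$ induces a
homomorphism $\psi\colon E\to E(1)$.

We show that $\psi=\varphi$. The matrix $A^\sharp=\Pf(A)A^{-1}$ is polynomial
and has rank two at each point of $C$. The skew form $\eps(v,A^\sharp v')$
descends to a nondegenerate form $(\ ,\ )$ on the corresponding fiber of
$E(1)$. From $A^\sharp x=\Phi A^\sharp$ we get $(v,\varphi v')=-(\psi v,v')$.
Since $\varphi$ is traceless, also $(v,\varphi v')=-(\varphi v,v')$. Hence
$\psi=\varphi$.

Thus $\Psi$ is a lift of $\varphi$, and $\Psi=x$ by Lemma~\ref{lemm:lift}. Now
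$xA=Ax$, and Lemma~\ref{lemm:comm} applies.
\end{proof}

The group $G=\SL_2\times(\GL_5\rtimes\Z/2)$, of dimension $28$, acts on the
invertible elements of $\cS$ by
$$
T\mapsto hTh^{-1},\qquad T\mapsto kTk^t,\qquad T\mapsto T^{-1}.
$$
These operations replace $A_T$ by an equivalent net. For the last one this
follows from
\begin{equation}
\label{eqn:inv}
A_{T^{-1}}=T^{-1}A_TT^{-1}=-(T^{-1})^*A_TT^{-1}.
\end{equation}

\begin{lemm}
\label{lemm:unique}
Let $T,T'\in\cS$, with $T$ invertible and $A_T$ defining a good pair. If
$A_{T'}$ is equivalent to $A_T$ then $T'\in G\cdot T$.
\end{lemm}

\begin{proof}
Write $A_{T'}(\gamma x)=g^*A_T(x)g$ with $\gamma\in\GL(\HH_0)$. By
Lemma~\ref{lemm:comm}, the matrices $x$ and $\Psi=(g^*)^{-1}(\gamma x)g^*$
preserve the image of $A_T$. They induce $\varphi,\varphi'\colon E\to E(1)$,
with squares $-q$ and $-q\circ\gamma$. Neither is multiplication by a linear
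form, because $q$ has rank $3$. By the Cayley--Hamilton theorem both are
traceless. So $\varphi'$ is a multiple of $\varphi$, and $\gamma$ preserves $q$
up to a scalar.

Such a $\gamma$ is a scalar multiple of conjugation by some $h\in\SL_2$.
Replacing $T'$ by $h^{-1}T'h$ and adjusting $g$, we may assume that
$\gamma=1$. Then $\varphi'=\pm\varphi$, and $\Psi$ is its lift.

If $\varphi'=\varphi$ then $\Psi=x$ by Lemma~\ref{lemm:lift}. So $k=g^*$
commutes with $\HH$, that is, $k\in\GL_5$, and $T'=kTk^t$.

Suppose that $\varphi'=-\varphi$. The identity $TxT^{-1}=A_TT^{-1}-x$ shows
that $TxT^{-1}$ is a lift of $-\varphi$. By Lemma~\ref{lemm:lift} it equals
$\Psi$, so $k=g^*T$ lies in $\GL_5$. Then $g=-T^{-1}k^t$, and
\eqref{eqn:inv} gives $T'=-kT^{-1}k^t$. The sign is absorbed by replacing $k$
with $\sqrt{-1}\,k$.
\end{proof}

Let $U=\C^5$, let $U'$ be its dual, and equip $\UU=U\oplus U'$ with the
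symmetric form $B$ given by the pairing. Then $\eps\otimes B$ is a symplectic
form on $W\otimes\UU$. We write $\LG$ for the Lagrangian Grassmannian of a
symplectic space or bundle. Taking graphs of maps
$T\colon W\otimes U\to W\otimes U'$ identifies $\cS$ with an open subset of
$\LG(W\otimes\UU)$. The group $\GL_5\rtimes\Z/2$ becomes the group of
isometries of $\UU$ preserving the unordered pair $\{U,U'\}$.

\begin{prop}
\label{prop:model}
We have $\cM_5\sim\LG(W\otimes\UU)/G$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:good} and Lemma~\ref{lemm:exist}, the map
$$
\GL_3\times\GL_{10}\times\cS\to\Net_{10}
$$
is dominant. So for general $T$ the net $A_T$ lies in any given dense
invariant open subset of $\Net_{10}$. In particular it defines a good pair,
and \eqref{eqn:nets} yields a dominant map $\cS/G\dashrightarrow\cM_5$. By
Lemma~\ref{lemm:unique} this map is generically injective.
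\end{proof}

\section{General results on quotients}
\label{sect:gen}

\noindent
An action is {\em almost free} if its generic stabilizer is trivial. We use
three standard facts about a reductive group $H$ acting on an irreducible
variety $X$ (see \cite{BK}, \cite{CS}).

\begin{itemize}
\item {\em Slices.} If $X\dashrightarrow H/H_0$ is an equivariant map with
irreducible fiber $X_0$, then $X/H\sim X_0/H_0$.
\item {\em Twisting.} An almost free action defines an $H$-torsor over
$\C(X)^H$. For an $H$-variety $Y$, the generic fiber of
$(X\times Y)/H\dashrightarrow X/H$ is the twist of $Y$ by this torsor. Its
rational points are the equivariant maps $X\dashrightarrow Y$.
\item {\em The no-name lemma.} If the action is almost free, an equivariant
vector bundle $\cV\to X$ of rank $r$ has a basis of invariant rational
sections. Hence $\cV/H\sim X/H\times\A^r$. The last assertion also holds for
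equivariant torsors under $\cV$.
\end{itemize}

In the next two lemmas $H$ acts almost freely on $X$, and $\tilde H\to H$ is
a finite central extension. A {\em symplectic bundle} is an
$\tilde H$-equivariant bundle on a dense open subset of $X$, with an invariant
symplectic form, on which the kernel of $\tilde H\to H$ acts by $\pm1$. Then
$H$ acts on its Lagrangian Grassmannian.

\begin{lemm}
\label{lemm:section}
Let $\cV$ be a symplectic bundle of rank $2r$. If $\LG(\cV)\to X$ has an
equivariant rational section, then
$$
\LG(\cV)/H\sim X/H\times\A^{r(r+1)/2}.
$$
\end{lemm}

\begin{proof}
Let $L$ be the section. The Lagrangians transverse to $L$ form a torsor under
the $H$-equivariant bundle $\operatorname{Sym}^2L$. Apply the no-name lemma.
\end{proof}

The following is an explicit case of the principle that forms of odd
dimension are not zero divisors in Witt groups (see \cite{Sc}).

\begin{lemm}
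\label{lemm:witt}
Let $M$ be a representation of $\tilde H$ such that $X\times M$ is a symplectic
bundle. Let $F\to X$ be an $H$-equivariant bundle of rank three with an
invariant, generically nondegenerate quadratic form. If $\LG(M\otimes F)\to X$
has an equivariant rational section, then there is an equivariant map
$X\dashrightarrow\LG(M)$.
\end{lemm}

\begin{proof}
Use the no-name lemma and diagonalize the form over $\C(X)^H$. This gives an
orthogonal basis $t_1,t_2,t_3$ of invariant rational sections of $F$, with
squares $a_1,a_2,a_3$. Let $J\subset F\otimes F$ be spanned by the four vectors
$$
t_i\otimes t_j+\sqrt{-1}\,t_j\otimes t_i\quad(i<j),\qquad
\frac{t_1\otimes t_1}{a_1}+\sqrt{-1}\,\frac{t_2\otimes t_2}{a_2}.
$$
It is isotropic, and $J^\perp/J$ is spanned by $t_3\otimes t_3$. If $L$ is the
given section, then $L\otimes F$ is Lagrangian in $M\otimes F\otimes F$. Its
symplectic reduction, the image of
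$$
(L\otimes F)\cap(M\otimes J^\perp)\longrightarrow M\otimes(J^\perp/J)\simeq M,
$$
is a Lagrangian subspace of $M$. It depends rationally and equivariantly on
the point of $X$.
\end{proof}

\begin{lemm}
\label{lemm:descent}
Let $K_1/K$ be a field extension of odd degree $d\ge3$, in characteristic zero,
with $K_1\otimes_KK_1=K_1\times K_2$ for a field $K_2$. Let $\cD$ be a
quaternion algebra over $K_1$ whose two pullbacks to $K_2$ are isomorphic.
Then $\cD\simeq D\otimes K_1$ for a quaternion algebra $D$ over $K$. Moreover,
$$
\bigl(R_{K_1/K}\PGL_1(\cD)/\PGL_1(D)\bigr)\times\A^3\sim\A^{3d}
$$
over $K$, where $R_{K_1/K}$ is Weil restriction.
\end{lemm}

\begin{proof}
Let $\alpha\in\operatorname{Br}(K)$ be the corestriction of $[\cD]$. By the
double coset formula and the hypothesis, its restriction to $K_1$ is
$[\cD]+(d-1)[\cD]=[\cD]$. Since $2\alpha=0$, the index of $\alpha$ is a power of
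$2$. It also divides $2d$. So $\alpha$ is the class of a quaternion algebra $D$.

Let $X$ be the homogeneous space in the statement. The generic fiber of
$R_{K_1/K}\PGL_1(\cD)\to X$ is a torsor under $\PGL_1(D)$. It corresponds to a
quaternion algebra over $K(X)$ which becomes isomorphic to $D$ over $K_1(X)$.
As $d$ is odd, the two algebras are isomorphic over $K(X)$, and the torsor is
trivial. Hence
$$
X\times\PGL_1(D)\sim R_{K_1/K}\PGL_1(\cD).
$$
Both groups are rational, of dimensions $3$ and $3d$.
\end{proof}

\section{The Lagrangian quotient}
\label{sect:lag}

\noindent
We now prove that $\LG(W\otimes\UU)/G$ is rational. For general $T$, let $u$ and
$u'$ span the kernels of $\re T$ and $\re T^{-1}$. We will use $u$, $u'$ and the
components of $Tu$ and $T^{-1}u'$ as part of a basis of $\UU$.

\begin{nota}
Let $\Pi=\langle f,f'\rangle$ and $\Pi_1=\langle\ell,\ell'\rangle$ be hyperbolic
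planes. Their symmetric forms are denoted by $\beta$. The four basis vectors are
isotropic, and $\beta(f,f')=\beta(\ell,\ell')=1$. Let $\fp\subset\End(\Pi)$ be the
two-dimensional space of maps sending $f$ into $\C f'$ and $f'$ into $\C f$. Every
$P\in\fp$ is self-adjoint, and $P^2$ is a scalar.

For $m=(m_a)\in(\C^*)^3$ and $P=(P_a)\in\fp^3$ define a symmetric form on
$\Pi\otimes\HH$ by
\begin{align*}
B_0(\xi\otimes1,\eta\otimes1)&=-(m_1+m_2+m_3)\,\beta(\xi,\eta),\\
B_0(\xi\otimes1,\eta\otimes e_a)&=m_a\,\beta(\xi,P_a\eta),\\
B_0(\xi\otimes e_a,\eta\otimes e_c)&=\delta_{ac}\,m_a\,\beta(\xi,\eta).
\end{align*}
It is nondegenerate for general $(m,P)$, as one sees at $P=0$. Let $\UU_0$ be the
orthogonal sum $(\Pi\otimes\HH)\oplus\Pi_1$. It has complementary isotropic
subspaces
\begin{align*}
U_0&=\langle f\otimes1,\ f'\otimes e_1,\ f'\otimes e_2,\ f'\otimes e_3,\ \ell\rangle,\\
U_0'&=\langle f'\otimes1,\ f\otimes e_1,\ f\otimes e_2,\ f\otimes e_3,\ \ell'\rangle.
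\end{align*}
\end{nota}

Put $M=W\otimes\Pi$, with the symplectic form $\langle\ ,\ \rangle=\eps\otimes\beta$.
On $M$ the $e_a$ are skew-adjoint, the $P_a$ are self-adjoint, and each $e_a$
commutes with each $P_c$. The basis $1,e_1,e_2,e_3$ identifies
$W\otimes\Pi\otimes\HH$ with $M^4$, and the form $\eps\otimes B_0$ with
\begin{multline}
\label{eqn:omega}
\Omega(y,z)=-\Bigl(\sum m_a\Bigr)\langle y_0,z_0\rangle\\
+\sum_{a=1}^3m_a\bigl(\langle y_0,P_az_a\rangle+\langle P_ay_a,z_0\rangle
+\langle y_a,z_a\rangle\bigr).
\end{multline}
It follows that
$$
I=\{(y,e_1y,e_2y,e_3y)\mid y\in M\}
$$
is isotropic. Let $\cX$ be the variety of triples $(m,P,L)$, where $B_0$ is
nondegenerate and $L\subset W\otimes\UU_0$ is a Lagrangian containing $I$. Since
$\dim I^\perp/I=12$, it is irreducible of dimension $9+21=30$.

Let $\tilde\sS_4\subset\SL_2$ be the binary octahedral group, consisting of the
elements which permute the three lines $\C e_a$. It acts on $W$, and on $\HH$ by
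conjugation. Let $(\C^*)^3$ act by
$$
(f,f',\ell,\ell')\mapsto(\lambda f,\lambda'f',\mu\ell,\mu^{-1}\ell'),
$$
and let the involution $\tau$ exchange $f$ with $f'$ and $\ell$ with $\ell'$. The
group
$$
H_0=\tilde\sS_4\times\bigl((\C^*)^3\rtimes\langle\tau\rangle\bigr)
$$
preserves $I$ and the pair $\{U_0,U_0'\}$. It acts on $\cX$ by transport of
structure.

\begin{lemm}
\label{lemm:frame}
We have $\LG(W\otimes\UU)/G\sim\cX/H_0$.
\end{lemm}

\begin{proof}
We first check that, at a general point of $\cX$, the space $L$ is the graph of an
invertible $T$ such that $\re T$ and $\re T^{-1}$ have rank four. Take $m=(1,1,1)$
and $P=0$. Use the above basis of $U_0$ and the dual basis of $U_0'$, which starts
with $-\frac13f'\otimes1$. Put
$$
T=\begin{pmatrix}
0&e_1&e_2&e_3&0\\
e_1&-e_3&1&0&e_2\\
e_2&-1&-e_3&0&0\\
e_3&0&0&0&-1\\
0&e_2&0&1&0
\end{pmatrix}.
$$
Then $T^*=-T$. The first column is $v=(0,e_1,e_2,e_3,0)^t$, and
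$Tv=(-3,0,0,0,0)^t$. These two relations say that the graph of $T$ contains $I$.
The real part of $T$ has rank four. So the points for which $L$ is a graph over
$W\otimes U_0$ with real part of rank four form a nonempty open subset of $\cX$.
Its intersection with its image under $\tau$ has the required property. We replace
$\cX$ by this intersection, and assume in addition that the $m_a$ are distinct.

Let $\tilde\cX$ be the variety of tuples $(m,P,L,h,j)$, where $(m,P,L)\in\cX$,
$h\in\SL_2$, and $j\colon\UU_0\to\UU$ is an isometry carrying $\{U_0,U_0'\}$ to
$\{U,U'\}$. It is a $G$-torsor over $\cX$, of dimension $58$, with a commuting action
of $H_0$. The map
$$
\Theta\colon\tilde\cX\to\LG(W\otimes\UU),\qquad(m,P,L,h,j)\mapsto(h\otimes j)L,
$$
is $G$-equivariant and $H_0$-invariant. We claim that its nonempty fibers are
$H_0$-orbits. Since $\dim H_0=3$ and the target has dimension $55$, this will show
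that $\Theta$ is dominant and prove the lemma.

Consider a point of the fiber over the graph of $T$. After applying $\tau$ if
necessary, $j(U_0)=U$. Put $u=j(f\otimes1)$, $u'=j(f'\otimes1)$ and
$e_a^h=he_ah^{-1}$. The inclusion $I\subset L$ reads
\begin{equation}
\label{eqn:tu}
Tu=\sum e_a^h\otimes j(f\otimes e_a),\qquad
T^{-1}u'=\sum e_a^h\otimes j(f'\otimes e_a).
\end{equation}
Thus $u$ and $u'$ span the kernels of $\re T$ and $\re T^{-1}$. They are determined
by $T$ up to the action of $\lambda$ and $\lambda'$. Contracting the two expressions
in \eqref{eqn:tu} with $B$ gives the tensor $\sum m_a\,e_a^h\otimes e_a^h$. As the
$m_a$ are distinct, it determines $h$ up to $\tilde\sS_4$. Then \eqref{eqn:tu}
determines $j$ on $\Pi\otimes\HH$, and hence $m$ and $P$. Finally, $j(\Pi_1)$ is the
orthogonal complement of $j(\Pi\otimes\HH)$, so $j$ is determined on $\Pi_1$ up to the
action of $\mu$.
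\end{proof}

\begin{nota}
Let $\tilde H\subset H_0$ be the subgroup defined by $\lambda\lambda'=1$. It preserves
$\beta$. Let $H$ be its quotient by the central subgroup generated by
$-1\in\tilde\sS_4$ and by $(\lambda,\mu)=(-1,-1)$. Put
$$
\fa=\Bigl\{t\in\C^3\Bigm|\sum t_a=0\Bigr\},\qquad
\fn=\Bigl\{n\in\C^3\Bigm|\sum n_a=1\Bigr\}.
$$
The group $H$ acts on both through $\tilde\sS_4\to\sS_3$. A general $n\in\fn$ defines
a nondegenerate form $\sum n_at_a^2$ on $\fa$, and hence a symplectic form on
$$
\cV=(M\otimes\fa)\oplus(W\otimes\Pi_1).
$$
Let $Z$ be the variety of pairs $(n,L)$ with $n$ general and $L\subset\cV$ Lagrangian.
\end{nota}

\begin{lemm}
\label{lemm:split}
We have $\cX/H_0\sim(Z\times\fp^3)/H$, where $H$ acts linearly on $\fp^3$.
\end{lemm}

\begin{proof}
The subspace $\{y_0=0\}$ is a complement to $I$ in $M^4$. By \eqref{eqn:omega}, a vector
$(0,y_1,y_2,y_3)$ is orthogonal to $I$ if and only if
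$$
v_1+v_2+v_3=0,\qquad\text{where}\quad v_a=m_a(P_a-e_a)y_a .
$$
The product of $P_a-e_a$ with its adjoint $P_a+e_a$ is the scalar $1+P_a^2$. So on such
vectors
$$
\Omega(y,y')=\sum n_a\langle v_a,v_a'\rangle,\qquad n_a=\frac1{m_a(1+P_a^2)} .
$$
The substitution $(m,P)\mapsto(n,P)$ is birational. In the coordinates $v_a$ the
symplectic space $I^\perp/I$, taken in $W\otimes\UU_0$, becomes $\cV$. Its form depends
on $n$ alone.

It remains to follow the group action. If $h\in\tilde\sS_4$ and $he_ah^{-1}=se_c$ with
$s=\pm1$, then the transformed data in position $c$ are
$$
(m_a,\ sP_a,\ shy_a).
$$
So the new $n_c$ is $n_a$, and the new $v_c$ is $m_a(sP_a-e_c)shy_a=hv_a$. An element of
the second factor of $H_0$ conjugates the $P_a$ and multiplies $n$ by $\lambda\lambda'$.
Hence $\sum n_a=1$ is a slice, with group $\tilde H$. When $\lambda\lambda'=1$, such an
element acts on each $v_a$ through its action on $\Pi$. Thus the slice is
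$\tilde H$-birational to $Z\times\fp^3$, and the kernel of $\tilde H\to H$ acts
trivially.
\end{proof}

We need three auxiliary $H$-varieties:
\begin{itemize}
\item the plane $R$ of linear maps $\rho\colon\Pi_1\to\Pi$ of the form
$\rho\ell=\rho_1f$, $\rho\ell'=\rho_2f'$;
\item the line $\chi$, on which $\tau$ acts by $-1$ while $\tilde\sS_4$ and the torus act
trivially;
\item the three-dimensional quadric $Q=\LG(M)$.
\end{itemize}

\begin{lemm}
\label{lemm:free}
The group $H$ acts almost freely on $Z$ and on
$$
Y=\fn\times R\times\chi\times Q .
$$
The quotient $Y/H$ is rational.
\end{lemm}

\begin{proof}
The stabilizer in $\tilde H$ of a general $n$ is a two-dimensional group of semisimple
elements. Only the kernel of $\tilde H\to H$ acts on $\cV$ by $\pm1$. Let $\gamma$ be any
other element, and suppose that it fixes a Lagrangian $L$. Then $\gamma|_L\neq\pm1$.

The tangent space at $L$ to the fixed locus of $\gamma$ is
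$(\operatorname{Sym}^2L^*)^\gamma$. It is zero if $\gamma|_L$ is a scalar. Otherwise choose
an eigenbasis $\xi_1,\dots,\xi_6$ of $L^*$ in which $\xi_1$ and $\xi_2$ have different
eigenvalues. For each $i\ge3$, one of $\xi_1\xi_i$, $\xi_2\xi_i$ is not invariant. So the
fixed locus has codimension at least $4$. A two-dimensional family of such loci is not
dense, and the action on $Z$ is almost free.

An open subset of $Q$ consists of the graphs $\{w\otimes f+tw\otimes f'\}$ with
$t\in\HH_0$. The torus acts by
$$
(\rho_1,\rho_2,t)\mapsto(\lambda\mu^{-1}\rho_1,\ \lambda^{-1}\mu\rho_2,\ \lambda^{-2}t).
$$
The group $\tilde\sS_4$ conjugates $t$. The involution $\tau$ exchanges $\rho_1$ and
$\rho_2$ and sends $t$ to $t^{-1}=-t/q(t)$.

An element fixing a general point of $Y$ does not involve $\tau$, because of the factor
$\chi$. Its component in $\tilde\sS_4$ fixes $[t]\in\PP(\HH_0)$, so it is $\pm1$. Then
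$\lambda=\mu=\pm1$. Thus the action on $Y$ is almost free.

Let $s$ be the coordinate on $\chi$. The invariants of the torus and of $\tau$ are
generated by $n$, $[t]$, $\rho_1\rho_2$ and $s^2$. The action of $\sS_4$ on $\fn$ is linear,
with origin $(\frac13,\frac13,\frac13)$. By the no-name lemma,
$$
Y/H\sim(\fn\times\PP(\HH_0))/\sS_4\times\A^2\sim\PP(\HH_0)/\sS_4\times\A^4 .
$$
The surface $\PP(\HH_0)/\sS_4$ is rational by Castelnuovo's theorem.
\end{proof}

\begin{prop}
\label{prop:lag}
The quotient $\LG(W\otimes\UU)/G$ is rational.
\end{prop}

\begin{proof}
Put $X=Z\times R\times\chi$. Lemmas~\ref{lemm:frame}, \ref{lemm:split}, \ref{lemm:free}
and the no-name lemma give
$$
\LG(W\otimes\UU)/G\sim Z/H\times\A^6\sim X/H\times\A^3 .
$$
A general $\rho\in R$ is a similitude, and its multiplier $\rho_1\rho_2$ is invariant. So
over $\fn\times R$ it defines an equivariant isometry
$$
\cV\simeq M\otimes F,\qquad F=\fa\oplus\C,
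$$
where $F$ carries the form $n\oplus\langle(\rho_1\rho_2)^{-1}\rangle$.

Over $X$ the bundle $\LG(M\otimes F)$ has the tautological section. By
Lemma~\ref{lemm:witt} there is an equivariant map $X\dashrightarrow Q$.
Lemma~\ref{lemm:section} now gives
$$
X/H\times\A^3\sim(X\times Q)/H .
$$
On the other hand, $X\times Q\to Y$ is the Lagrangian Grassmannian of $M\otimes F$ over
$Y$. It has an equivariant section, which sends a point with component $L_1\in Q$ to
$L_1\otimes F$. A second application of Lemma~\ref{lemm:section} gives
$$
(X\times Q)/H\sim Y/H\times\A^{21},
$$
and this is rational by Lemma~\ref{lemm:free}.
\end{proof}

\section{Rationality of the moduli spaces}
\label{sect:rat}

\begin{thm}
\label{thm:five}
The spaces $\cM_5$ and $\cP_5$ are rational.
\end{thm}

\begin{proof}
For $\cM_5$, combine Propositions~\ref{prop:model} and \ref{prop:lag}.

A general quintic has no automorphisms, so $\PGL_3$ acts almost freely on $\cP_5$. The
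resulting torsor corresponds to a Severi--Brauer surface over $\C(\cM_5)$ which contains
a curve of degree $5$. Its Brauer class is killed by $3$ and by $5$, so the torsor is
trivial. Hence $\cP_5\sim\cM_5\times\PGL_3$ is rational.
\end{proof}

The Corollary of the Introduction follows from Theorem~\ref{thm:five} and
\eqref{eqn:nets}.

\begin{thm}
The space $\cP_d$ is rational for odd $d\ge7$.
\end{thm}

\begin{proof}
{\bf Step 1.} As is usual in the study of matrix invariants (compare \cite{Sa}), we start by
diagonalizing. A general pair of skew forms on $V$ is congruent to a pair of hermitian
matrices $1$ and $\operatorname{diag}(\lambda_1,\dots,\lambda_d)$, with distinct
$\lambda_i\in\C$. The congruences preserving this shape form the group
$\SL_2^d\rtimes\sS_d$. The third matrix of the net has diagonal $a\in\C^d$ and off-diagonal
entries $b_{ij}=\bar b_{ji}\in\HH$. By \eqref{eqn:nets},
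$$
\cP_d\sim\{(\lambda,a,b)\}/(\SL_2^d\rtimes\sS_d),
$$
where $\SL_2^d$ acts by $b_{ij}\mapsto h_ib_{ij}h_j^{-1}$.

Let $z_{ij}=z_{ji}^{-1}\in\PGL_2$ be the class of $b_{ij}$. In this proof we write
$$
X=\{(\lambda,z)\}=\C^d\times\prod_{i<j}\PGL_2,\qquad
\Gamma=\PGL_2^d\rtimes\sS_d\ \supset\ \Gamma_0=\PGL_2\times\sS_d .
$$
The action of $\Gamma$ on $X$ is almost free. Indeed, an element fixing a general point
fixes $\lambda$, so it lies in $\PGL_2^d$. Its first component commutes with the two general
elements $z_{12}z_{23}z_{31}$ and $z_{12}z_{24}z_{41}$, and is therefore trivial. The
$z_{1j}$ then show that all its components are trivial.

\medskip
{\bf Step 2.} We show that $X/\Gamma\times\A^{3d+3}$ is rational.

Put $K=\C(X)^\Gamma$. Since $\Gamma$ is the automorphism group of the algebra $\HH^d$, the
torsor defined by $X$ corresponds to a quaternion algebra $\cD$ over an extension $K_1/K$ of
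degree $d$. The Galois closure of $K_1$ has group $\sS_d$. Conjugation by $z_{12}$ identifies
the first two factors of $\HH^d$, equivariantly for the stabilizer of the indices $1$ and $2$.
Thus Lemma~\ref{lemm:descent} applies, and $\cD\simeq D\otimes K_1$.

So the torsor is induced from $\Gamma_0$, and the twist of $\Gamma/\Gamma_0$ is the
homogeneous space of that lemma. This has two consequences. First,
\begin{equation}
\label{eqn:level}
X/\Gamma_0\times\A^3\sim X/\Gamma\times\A^{3d}.
\end{equation}
Second, the twist has a $K$-point, so there is an equivariant map
$X\dashrightarrow\Gamma/\Gamma_0=\PGL_2^d/\PGL_2$. Its fiber $X_0$ is irreducible, because
$\PGL_2$ is connected, and $X_0/\Gamma_0\sim X/\Gamma$.

The group $\Gamma_0$ acts almost freely on $\C^d\times\HH_0^2$. The quotient is rational,
with coordinates the elementary symmetric functions of $\lambda$ and the three scalar
products. The stabilizer of $\{1,2\}$ in $\Gamma_0$ acts linearly on the space $\HH$ of
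entries $b_{12}$. So the twist of $\prod_{i<j}\PP(\HH)$ over this quotient is a Weil
restriction of $\PP^3$, and is rational. Hence
$$
X/\Gamma_0\times\A^6\sim(X\times\HH_0^2)/\Gamma_0
$$
is rational. Together with \eqref{eqn:level} this proves the claim.

\medskip
{\bf Step 3.} We show that $\cP_d\sim X/\Gamma\times\A^{d(d+1)/2}$.

The triples $(\lambda,a,b)$ lying over $X_0$ form a slice. The preimage of $\Gamma_0$ in
$\SL_2^d\rtimes\sS_d$ acts on it through
$$
\Delta=\bigl(\{\pm1\}^d/\pm1\bigr)\rtimes\Gamma_0,
$$
where signs $(\sigma_i)$ multiply $b_{ij}$ by $\sigma_i\sigma_j$.

The entry $b_{12}$ varies in a line bundle over $X_0$, equivariant for the stabilizer of
$\{1,2\}$ in $\Gamma_0$. By the no-name lemma this bundle has a nonzero invariant rational
section. Its translates by $\sS_d$ form a $\Gamma_0$-equivariant family of sections
$s_{ij}=\bar s_{ji}$. Write
$$
b_{ij}=t_{ij}(\lambda_i-\lambda_j)s_{ij}.
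$$
Then $t=(t_{ij})$ is a complex skew $d\times d$ matrix, on which $\Delta$ acts by signed
permutations.

Since $d$ is odd, a general $t$ has a one-dimensional kernel. The map $t\mapsto\ker t$
presents the space of skew matrices, birationally and equivariantly, as a vector bundle of
rank $\binom{d-1}2$ over $\PP^{d-1}$. The group $\Delta$ acts almost freely on
$X_0\times\PP^{d-1}$. Taking into account the $d$ linear variables $a$, we get
$$
\cP_d\sim(X_0\times\PP^{d-1})/\Delta\times\A^{\binom{d-1}2+d}.
$$
Squaring the coordinates identifies the quotient of $\PP^{d-1}$ by the signs with
$\PP^{d-1}$. The latter is $\sS_d$-birational to the standard representation of dimension
$d-1$. By the no-name lemma,
$$
(X_0\times\PP^{d-1})/\Delta\sim X_0/\Gamma_0\times\A^{d-1}.
$$
The total number of free variables is $\binom{d-1}2+2d-1=d(d+1)/2$.

\medskip
For $d\ge7$ we have $d(d+1)/2\ge3d+3$. The theorem follows from Steps 2 and 3.
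\end{proof}

\begin{rem}
The normal form of Section~\ref{sect:normal} rests on the equality $K_C=\cO_C(2)$. For larger
odd $d$ the determinant of a spinor-valued Higgs field has degree $d-3$, and the double plane
$\Sigma$ is no longer a quadric. This is why the argument for $\cM_5$ does not extend to
$\cM_d$.
\end{rem}

\end{document}
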